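\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\title{A 0.77-Approximation for Maximum Budgeted Allocation\\ via the Configuration LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maximum Budgeted Allocation problem, indivisible items are sold to players with limited budgets so as to maximize revenue. The best known approximation ratio is $3/4+c$ for a small unspecified constant $c>0$, and the integrality gap of the configuration LP is at most $2\sqrt2-2\approx0.828$. We round the configuration LP with ratio $0.77$, for arbitrary prices and budgets. The algorithm passes to a half-integral solution and then orients a graph along trails. We also consider instances in which every item is either nearly worth the budget of each of its bidders or cheap for all of them. In the limit of this separation we obtain the optimal bound $2\sqrt2-2$.
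\end{abstract}

\section{Introduction}

A seller has a collection of advertisement slots and a number of interested buyers. Each buyer names a price for every slot, together with a limit on the total bill. Giving a buyer slots beyond that limit earns nothing, so the seller has to spread the slots with care.

This is the Maximum Budgeted Allocation problem (MBA). Formally, each player $i$ has a budget $B_i>0$ and a price $p_{ij}\in[0,B_i]$ for each item $j$. We look for disjoint sets of items $S_i$ that maximize
\[
\sum_i w_i(S_i),\qquad\text{where } w_i(S)=\min\Big\{\sum_{j\in S}p_{ij},\,B_i\Big\}.
\]

After a sequence of earlier results \cite{GKP,AM,ABKMN}, Srinivasan \cite{Sri} and Chakrabarty and Goel \cite{CG} obtained the ratio $3/4$, which equals the integrality gap of the assignment LP. (We measure a gap as the integral optimum divided by the fractional one.) It is NP-hard to beat $15/16$ \cite{CG}, and under the Unique Games Conjecture it is hard to beat $227/243$ \cite{Vis}.

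Progress beyond $3/4$ has come from the configuration LP. Kalaitzis, M\k{a}dry, Newman, Pol\'a\v{c}ek and Svensson \cite{KMNPS} rounded it with ratio $3/4+c$ in two special cases. In \emph{restricted MBA}, budgets are equal and $p_{ij}\in\{0,p_j\}$. In \emph{graph MBA}, each item has at most two bidders. They also showed that the gap is at most $2\sqrt2-2$. Kalaitzis \cite{Kal} then proved a ratio of $3/4+c$ for all instances, which to our knowledge is still the best bound. In these theorems $c$ is a small positive constant that is left unspecified.

\paragraph{Our contributions.} Our main result is an explicit ratio for all instances, and so in particular for restricted MBA and graph MBA.

\begin{theorem}\label{thm:main}
A solution to the configuration LP can be rounded in randomized polynomial time so that every player pays, in expectation, at least $0.77004$ times its LP value. Hence MBA has a randomized $0.77$-approximation algorithm, and the integrality gap is at least $0.77$.
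\end{theorem}

The natural goal is to show that the gap is exactly $2\sqrt2-2$. We do not prove this in general, but we do prove it in the limit for a class that contains the worst known instances. Call an instance \emph{$\epsilon$-separated} if each item $j$ is either \emph{big}, meaning $p_{ij}\in\{0\}\cup[(1-\epsilon)B_i,B_i]$ for all $i$, or \emph{small}, meaning $p_{ij}\le\epsilon B_i$ for all $i$.

\begin{theorem}\label{thm:sep}
Let $0<\epsilon<1$. On $\epsilon$-separated instances, a solution to the configuration LP can be rounded in randomized polynomial time with ratio $(1-\epsilon)(2\sqrt2-2)$. The integrality gap on these instances is at most $2\sqrt2-2$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}. We first round the LP solution to a half-integral one, so that each undecided item is an edge between two players. A player can pair up its edges and receive one edge of each pair, which gives the ratio $3/4$. This is worst for a player with one expensive edge and many cheap ones. Such a player would rather receive either the expensive edge or all the cheap ones. We correlate the choices of these players so that each request for a cheap edge is honored with probability at least $2/3$, while each pair of another player is broken with probability at most $1/3$. The loss of a player is then bounded by a maximum of seven linear functions, whose expectation we estimate one price threshold at a time.

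Several ingredients come from earlier work. The constraints in the first step are those of Shmoys and Tardos \cite{ST}. Reducing a rounding problem to the half-integral case is a classical idea in discrepancy theory \cite{LSV}, used for scheduling in \cite{BRS}. Giving more cheap items to players who miss an expensive one is the central idea of \cite{KMNPS}, and \cite{Kal} shifts items between randomly chosen groups of players. The proof of Theorem~\ref{thm:sep}, in Section~\ref{sec:sep}, follows the two-phase plan of \cite{KMNPS}. Its new part is a sharp fractional contention resolution bound, in the spirit of Feige and Vondr\'ak \cite{FV}.

\section{Preliminaries}

\paragraph{Configuration LP.} There is a variable $y_{iC}\ge0$ for each player $i$ and each set $C$ of items. The constraints are $\sum_C y_{iC}\le1$ for each player $i$, and $\sum_i\sum_{C\ni j}y_{iC}\le1$ for each item $j$. The objective is $\Val(y)=\sum_i\Val_i(y)$, where $\Val_i(y)=\sum_C w_i(C)y_{iC}$. The LP can be solved to any constant relative accuracy in polynomial time \cite{CG}.

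Each player orders the items by non-increasing price, breaking ties in a fixed way. The \emph{truncation} $\xi^i(C)$ is the vector in $[0,1]^{\text{items}}$ obtained by scanning $C$ in this order and taking as much of each item as still fits in the budget. It has total price $w_i(C)$, and its first nonzero coordinate equals $1$. Put $x_{ij}=\sum_C y_{iC}\,\xi^i_j(C)$. Then $\sum_jp_{ij}x_{ij}=\Val_i(y)$. We give the unassigned mass to a dummy player with zero prices, so that $\sum_ix_{ij}=1$ for every $j$.

\paragraph{Halving.} The first step of our algorithm is the following standard rounding.

\begin{lemma}\label{lem:half}
One can sample in polynomial time an integer matrix $z$ with $\EX z=2x$ and $\sum_iz_{ij}=2$ for all $j$, such that each entry $z_{ij}$, and each sum of $z_{ij}$ over a prefix of the order of player $i$, is the floor or the ceiling of its expectation.
\end{lemma}

\begin{proof}
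The constraints are integer bounds on sums over two laminar families: the items, and the prefixes together with the singletons. They therefore define an integral polytope, which contains $2x$. Write $2x$ as a convex combination of its vertices \cite[Theorem 6.5.11]{GLS} and sample one.
\end{proof}

\paragraph{Two rounding tools.} Section~\ref{sec:sep} uses two known facts. Both roundings take randomized polynomial time.
\begin{description}
\item[(R1)] A fractional matching in a bipartite graph with sides $A$ and $A'$ can be rounded to a matching in which each vertex is matched with probability equal to its fractional degree. Moreover, for each $S\subseteq A$, the probability that all of $S$ is matched is at most the product of the individual probabilities (\cite[Theorem 2]{KMNPS}, based on \cite{GKPS}).
\item[(R2)] A fractional assignment can be rounded, preserving marginals, so that the total price given to each player exceeds its fractional total by at most the largest price in its support \cite{ST}.
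\end{description}

\section{An algorithm for general MBA}\label{sec:general}

In this section we prove Theorem~\ref{thm:main}. The guarantee is for each player separately, so we rescale the prices of each player to make all budgets equal to $1$.

\subsection{Description of the algorithm}

\paragraph{Step 1: halving.} Sample $z$ as in Lemma~\ref{lem:half}. If $z_{ij}=2$, then item $j$ is a \emph{whole item} of $i$ and is assigned to $i$. Every other item is an \emph{edge} between two distinct players, and will be assigned to one of them.

For a given player, let $h$ be the total price of its whole items. Let $e_1\ge e_2\ge\cdots$ be the prices of its edges in its order, padded with zeros. Define
\[
\Lambda=h+\tfrac12\sum_ke_k,\qquad a=1-\Lambda,\qquad \Delta=e_1-e_2+e_3-\cdots.
\]
The \emph{top item} of player $i$ is the first item in its order with $z_{ij}>0$.

\paragraph{Step 2: roles.} With probability $1/2$ the run is \emph{plain}, and every player is \emph{paired}. Otherwise the run is \emph{active}. In an active run, a player is a \emph{star} if $|a|<\Delta/2$ and its top item is an edge, and it is paired otherwise.

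The first edge-end at a star is its \emph{root}, and its other edge-ends are its \emph{claims}. At a paired player, edges $2k-1$ and $2k$ form the $k$-th \emph{link}. The first link has class $0$. For $k\ge2$, the $k$-th link has class $1$ if $k$ is even and class $2$ if $k$ is odd. If one edge-end is left over, we treat it as the root of an auxiliary star without claims.

Following the links decomposes the edges into closed and open trails. Each end of an open trail is a root or a claim. To \emph{direct} a trail is to traverse it in one of its two directions and give each edge to its head. The owner of a link on the trail then receives exactly one of its two edges. If the trail is open, exactly one of its two ends receives its edge.

\paragraph{Step 3: signs.} Each star $i$ gets a sign $s_i\in\{0,1\}$. Two stars are \emph{partners} if a trail joins their roots. Star $k$ is a \emph{child} of star $i$ if a trail joins the root of $k$ to a claim of $i$; here $k=i$ is possible. Every star has either one partner or one parent. We choose one of two modes.
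\begin{itemize}
\item \emph{Aligned mode}, with probability $1/3$. Fix signs so that partners differ and every child agrees with its parent. Then flip all signs together with probability $1/2$.
\item \emph{Independent mode}, with probability $2/3$. The signs are independent fair bits, except that partners get opposite signs.
\end{itemize}
The signs needed in aligned mode exist. Give opposite signs to partners. From any other star, move repeatedly to the parent. If this reaches a star with a partner, copy its sign; if it runs into a cycle, use sign $0$.

\paragraph{Step 4: directing the trails.} Draw a class $c\in\{0,1,2\}$ uniformly, and an independent fair coin for each trail.
\begin{enumerate}
\item[(a)] A trail that ends in a root is directed so that the root receives its edge exactly when the sign of its star is $1$. This is consistent for partners.
\item[(b)] Consider a trail joining claims of two different stars. If they are not partners, it is \emph{favored} when the mode is independent and their signs differ. If they are partners, it is favored when the mode is aligned. A favored trail is directed towards the star with sign $0$.
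\item[(c)] A trail joining two claims of the same star contains a link, since no edge is a loop. Fix one such link. The trail is favored when this link has class $c$. In that case we \emph{break} the link, and direct both parts of the trail towards the star if its sign is $0$ and away from it otherwise.
\item[(d)] All remaining trails are directed by their coins.
\end{enumerate}
A claim of star $i$ is \emph{met} if $i$ receives its edge and $s_i=0$, or does not receive it and $s_i=1$. A trail joining two claims is favored with probability exactly $1/3$, and then both claims are met. In a plain run there are no claims, so no link is broken.

\subsection{Analysis for a fixed half-integral solution}

Fix a player $i$ and an outcome $z$. Let $L$ be the total price of the items that $i$ receives. Flipping all signs and coins reverses every edge, and preserves the distribution conditioned on the type of run, the mode and $c$. Hence $L$ is symmetric about $\Lambda$, also under this conditioning. Define the even convex function $\Psi$ and the quantity $K$ by
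\[
\Psi(t)=\max\{|a|,|t|\},\qquad K=12\,\EX[\Psi(L-\Lambda)\mid z].
\]
Since $(t-a)^++(-t-a)^+=\Psi(t)-a$, symmetry gives
\begin{equation}\label{eq:overflow}
\EX[(L-1)^+\mid z]=\frac{K-12a}{24}.
\end{equation}
It remains to bound $K$. We first consider the two roles that $i$ can have in an active run.

\begin{lemma}\label{lem:paired}
Let $\sigma_0=e_2$, $\sigma_1=e_4+e_8+\cdots$ and $\sigma_2=e_6+e_{10}+\cdots$. If $i$ is paired in an active run, then
\[
K\le6\Psi(\Delta/2)+2\sum_{c=0}^2\Psi(\Delta/2+\sigma_c).
\]
\end{lemma}

\begin{proof}
The $k$-th link contributes at most $(e_{2k-1}-e_{2k})/2$ to $|L-\Lambda|$ if it is intact, and $e_{2k}$ more if it is broken. A leftover edge contributes half its price. Thus $|L-\Lambda|\le\Delta/2$ in a plain run, and $|L-\Lambda|\le\Delta/2+\sigma_c$ in an active run with class $c$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $r=e_1$ and $R=e_2+e_3+\cdots$. If $i$ is a star in an active run, then
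\[
K\le7\Psi\Big(\frac\Delta2\Big)+3\Psi\Big(\frac{r-R}2\Big)+\Psi\Big(\frac{r+R}2\Big)+\Psi\Big(r-\frac\Delta2\Big).
\]
\end{lemma}

\begin{proof}
Plain runs contribute at most $6\Psi(\Delta/2)$, as above. Consider an active run. By symmetry we may condition on $s_i=1$. Then $L-\Lambda=(r-R)/2+X+Y$, where $X$ is the total price of the unmet claims of $i$ whose trails end in a root, and $Y$ is the total price of its other unmet claims. Let $\psi(t)=\Psi((r-R)/2+t)$.

Let $Y^*$ be the value that $Y$ would take if no trail were favored. It is a function of the coins. The event that a given trail is favored is independent of the coins and invariant under flipping all signs. So $0\le Y\le Y^*$ and $\EX[Y\mid\text{coins}]=\frac23Y^*$. By convexity,
\[
\EX\psi(Y)\le\tfrac13\psi(0)+\tfrac23\EX\psi(Y^*).
\]

In aligned mode $X=0$. In independent mode, each claim leading to a child other than $i$ is unmet with probability $1/2$, independently of the other such claims and of the coins. A claim leading to the root of $i$ is always met. Let $X^*$ have the distribution of $X$ in independent mode and be independent of the coins. Convexity gives $\psi(X+Y)-\psi(Y)\le\psi(X+Y^*)-\psi(Y^*)$. Taking expectations and adding the previous inequality, we get
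\begin{equation}\label{eq:star}
\EX\psi(X+Y)\le\tfrac13\psi(0)+\tfrac23\EX\psi(X^*+Y^*).
\end{equation}

Let $p_0$ be the price of the claim leading to the root of $i$, or $0$ if there is none. Then $(r-R)/2+X^*+Y^*$ equals $(r-p_0)/2$ plus a sum of terms with independent fair signs. There is a term $\pm(p-p')/2$ for each trail joining two claims of $i$ with prices $p,p'$, and a term $\pm p/2$ for each remaining claim with price $p$. As $\Psi$ is even, we may give the term $(r-p_0)/2$ a fair sign too.

The expectation of $\Psi$ on such a sum is non-decreasing in the absolute value of each term. So it does not decrease when we replace a term $\pm(p-p')/2$ by $\pm p/2\pm p'/2$, and likewise for $(r-p_0)/2$. With $R_1=e_2+e_4+\cdots$ and $R_2=e_3+e_5+\cdots$, this gives
\[
\EX\psi(X^*+Y^*)\le\EX\Psi\Big(\sum_k\pm\frac{e_k}2\Big)\le\EX\Psi\Big(\pm\frac r2\pm\frac{R_1}2\pm\frac{R_2}2\Big).
\]
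The last step uses convexity: each group of terms has mean zero and lies in $[-R_g/2,R_g/2]$ for $g=1,2$. The right side is the average of $\Psi$ at $(r-R)/2$, $(r+R)/2$, $\Delta/2$ and $r-\Delta/2$. Substituting in \eqref{eq:star} and multiplying by $6$ proves the lemma.
\end{proof}

Next we replace these bounds by linear ones. For $\tau\in[0,1)$ let $N(\tau)=\sum_{j:p_{ij}>\tau}z_{ij}$. All integrals in this section are over $\tau\in[0,1)$. Whole items do not affect the parity of $N$, so
\[
\Lambda=\int\frac N2,\qquad\Delta=\int\one[N\text{ odd}].\qquad\text{Define}\quad u=\int\one[N=0],\qquad v=\int\one[N\ge2].
\]
Let $h'$ be the total price of the whole items of $i$ other than its top item. The top item has price $1-u$. We have $\Delta\le1-u$ and $e_2\le v$, and
\begin{equation}\label{eq:low}
v,\ h'\ \le\ \int\lfloor N/2\rfloor=1-a-\Delta/2=h+\sigma_0+\sigma_1+\sigma_2 .
\end{equation}
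Let $F(t)$ be the maximum of the following seven linear functions of $t$:
\begin{align*}
F_0&=12t,& F_1&=2+6t+\Delta,& F_2&=10t+\Delta+2v,\\
F_3&=2-10t+\Delta,& F_4&=2-4t+3\Delta+2u,& F_5&=2+2t+3\Delta-u,\\
F_6&=2+2t+3\Delta-4u+2h'.
\end{align*}

\begin{lemma}\label{lem:linear}
For every outcome $z$ we have $K\le F(a)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_0+\sigma_1+\sigma_2$. Since $\sigma_2\le\sigma_1\le\sigma_0+\sigma_2$, both $\sigma_1$ and $\sigma_2$ are at most $\sigma/2$. If $g=|a|-\Delta/2\ge0$, then $i$ is paired, and Lemma~\ref{lem:paired} gives $K\le12|a|+2T$ with $T=\sum_c(\sigma_c-g)^+$.

\emph{Case $a\ge\Delta/2$.} If $T=0$, then $K\le F_0(a)$. If only the term $c=0$ of $T$ is positive, then $T\le v-g$ and $K\le F_2(a)$. Otherwise, either two terms are positive, or $0<T\le\sigma/2-g$. Either way $T\le\sigma-2g$, and \eqref{eq:low} gives $K\le F_1(a)$.

\emph{Case $-a\ge\Delta/2$.} By Lemma~\ref{lem:half}, $N(\tau)$ is within $1$ of its mean, so $\Lambda\le\Val_i(y)+1/2\le3/2$ and $g\le1/2$. By \eqref{eq:low}, $\sigma\le1+g$. Hence every $\sigma_c$ is at most $1$. Whether zero, one or more terms of $T$ are positive, we get $T\le1-g$. Thus $K\le F_3(a)$.

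\emph{Case $|a|<\Delta/2$, and the top item is whole.} Lemma~\ref{lem:paired} and \eqref{eq:low} give $K\le5\Delta+2-2a-2h$. Here $\Lambda\ge h\ge1-u\ge\Delta$, so $a+\Delta\le1$. Therefore $K-F_4(a)\le2(\Delta+a-h-u)\le0$.

\emph{Case $|a|<\Delta/2$, and the top item is an edge.} Now $i$ is a star, $r=1-u$ and $h=h'$. We have $(r+R)/2=1-a-h$ and $(r-R)/2=a+h-u$. Both $(r+R)/2$ and $r-\Delta/2$ are at least $\Delta/2$. So Lemma~\ref{lem:star} gives
\[
K\le2+3\Delta-u-a-h+3\max\{a,\ -a,\ u-h-a,\ a+h-u\}.
\]
The four choices are at most $F_5(a)$, $F_4(a)$, $F_4(a)$ and $F_6(a)$, respectively.
\end{proof}

\subsection{Analysis for the halving step}

We now average over $z$. We keep the player fixed and drop the index $i$. Let $V=\Val_i(y)\le1$, and define
\[
n(\tau)=\sum_{j:p_j>\tau}x_j,\qquad\phi=(1-2n)^+,\qquad U=\int\phi,\qquad\alpha=n-\frac N2,\qquad a_0=\int\alpha .
\]
Then $\int n=V$ and $a=a_0+1-V$.

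For a given $\tau$, write $n=k\pm f$, where $k$ is a nearest integer and $0\le f\le1/2$. By Lemma~\ref{lem:half}, $N=2k$ with probability $1-2f$, and $N=2k\pm1$ with probability $2f$. So $|\alpha|\le1/2$, $\EX\alpha=0$ and $\EX\alpha^+=f(1-2f)\le1/8$. Consequently
\begin{equation}\label{eq:a0}
|a_0|\le\tfrac12,\qquad\EX a_0=0,\qquad\EX a_0^+=\EX(-a_0)^+\le\tfrac18 .
\end{equation}

The next lemma is the only place where we use that $x$ comes from the configuration LP.

\begin{lemma}\label{lem:whole}
$\EX h'\le U$.
\end{lemma}

\begin{proof}
If $\sum_jx_j\le1/2$, there are no whole items. Otherwise write $x=x^1+x^2$, where $x^1$ is the first half unit of mass in the order of the player. Let $j^*$ be the last item in the support of $x^1$. Then $U=1-2\int\min\{n,1/2\}=1-2\,p\cdot x^1$.

We claim that each item $j$ contributes to $h'$ with probability at most $(2x^2_j-1)^+$. Items before $j^*$ have $x_j<1/2$ and are never whole. An item after $j^*$ is whole with exactly this probability. Item $j^*$ contributes only if the sum of $z$ over the prefix ending at $j^*$ is at least $3$. That sum is the floor or the ceiling of its mean $1+2x^2_{j^*}$, so the claim follows. Putting $M=\{j:x^2_j>1/2\}$ and $m=\sum_{j\in M}p_j$, we obtain
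\[
\EX h'\le2\sum_{j\in M}p_jx^2_j-m .
\]

Let $\xi$ be the truncation of a random configuration drawn according to $y$, so $\EX\xi=x$. Split it as $\xi^1+\xi^2$. The vector $\xi^1$ keeps the coordinates before $j^*$, and it keeps coordinate $j^*$ independently with probability $x^1_{j^*}/x_{j^*}$. Then $\EX\xi^1=x^1$. If $\xi^1\neq0$, it contains the first nonzero coordinate of $\xi$, so $\|\xi^1\|_1\ge1$. With $m'=\min\{m,1\}$, we have
\[
p\cdot\xi^1+\sum_{j\in M}p_j\xi^2_j\le m'+(1-m')\|\xi^1\|_1,
\]
because the left side is at most $m'$ if $\xi^1=0$ and is always at most $1$. Taking expectations gives $p\cdot x^1+\sum_{j\in M}p_jx^2_j\le(1+m')/2$. Hence $\EX h'\le1-2\,p\cdot x^1=U$.
\end{proof}

\begin{lemma}\label{lem:layers}
$\EX F(a_0)\le\gamma$, where $\gamma=5.519$.
\end{lemma}

\begin{proof}
Each of $F_0(a_0),\dots,F_5(a_0)$ is an integral over $\tau$. Its integrand is obtained by replacing $a_0,\Delta,u,v$ with $\alpha$, $\one[N\text{ odd}]$, $\one[N=0]$, $\one[N\ge2]$. We add $1.2(1-n)$ to the integrand of $F_2$. This can only increase the integral, since $\int n\le1$. The integrands are as follows, where the column for $F_2$ gives upper bounds.
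\begin{center}\small
\begin{tabular}{c|ll|cccccc}
 & $n$ & $N$ & $F_0$ & $F_1$ & $F_2$ & $F_3$ & $F_4$ & $F_5$\\ \hline
A & $f$ & $0$ & $12f$ & $2+6f$ & $1.2+8.8f$ & $2-10f$ & $4-4f$ & $1+2f$\\
B & $k+f$, $k\ge1$ & $2k$ & $12f$ & $2+6f$ & $2+8.8f$ & $2-10f$ & $2-4f$ & $2+2f$\\
C & $k+f$ & $2k+1$ & $12f-6$ & $6f$ & $8.8f-2$ & $8-10f$ & $7-4f$ & $4+2f$\\
D & $k-f$, $k\ge1$ & $2k$ & $-12f$ & $2-6f$ & $2-8.8f$ & $2+10f$ & $2+4f$ & $2-2f$\\
E & $k-f$, $k\ge1$ & $2k-1$ & $6-12f$ & $6-6f$ & $6.8-8.8f$ & $10f-2$ & $3+4f$ & $6-2f$
\end{tabular}
\end{center}
We define $\mu(\tau)$ to be at least every entry in the relevant row. If $f\le1/5$, let $\mu=4$ for even $N$ and $\mu=8-9f$ for odd $N$. If $f>1/5$, let $\mu$ in rows A to E be, respectively,
\[
\max\{12f,\ 2+6f,\ 1.2+8.8f\},\qquad2+8.8f,\qquad7-4f,\qquad2+10f,\qquad6-2f .
\]
Thus $F_0(a_0),\dots,F_5(a_0)\le\int\mu$.

\emph{The expectation of $\mu$.} We claim that for every $\tau$,
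\begin{equation}\label{eq:mu}
\EX\mu+0.8\,\phi\le5.452 .
\end{equation}
Note that $\phi=1-2f$ if $k=0$, and $\phi=0$ otherwise. The left side of \eqref{eq:mu} is therefore at most one of the following quadratics.
\begin{center}
\begin{tabular}{l|l|l}
case & quadratic & upper bound\\ \hline
$f\le1/5$ & $4.8+6.4f-18f^2$ & $5.37$\\
rows A and C, $\mu=12f$ in row A & $0.8+24.4f-32f^2$ & $5.4513$\\
rows A and C, $\mu=2+6f$ in row A & $2.8+14.4f-20f^2$ & $5.392$\\
rows A and C, $\mu=1.2+8.8f$ in row A & $2+18.8f-25.6f^2$ & $5.4516$\\
rows B and C & $2+18.8f-25.6f^2$ & $5.4516$\\
rows D and E & $2+18f-24f^2$ & $5.375$
\end{tabular}
\end{center}
This proves \eqref{eq:mu}.

\emph{The function $F_6$.} For every $\tau$ we have
\begin{align}
2+2\alpha+3\cdot\one[N\text{ odd}]-4\cdot\one[N=0]&\le\mu-3\phi,\label{eq:i}\\
4+2\cdot\one[N\text{ odd}]-4\cdot\one[N=0]&\le\mu+1-2\phi.\label{eq:ii}
\end{align}
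If $\phi=0$, then $N\ge1$. In this case \eqref{eq:i} follows from the column for $F_5$, and \eqref{eq:ii} holds because $\mu\ge3$ for even $N$ and $\mu\ge5$ for odd $N$. If $\phi>0$, then $n=f$ and $N\in\{0,1\}$. For $N=0$ both inequalities follow from $\mu\ge2$. For $N=1$ both are equivalent to $\mu\ge7-4f$, which holds.

By \eqref{eq:low} and $a\ge a_0$, we have $F_6(a_0)\le4+2\Delta-4u$. Integrating \eqref{eq:i} and \eqref{eq:ii} now gives
\[
F_6(a_0)-\int\mu\le\min\{2h'-3U,\ 1-2U\}\le\kappa h',\qquad\text{where }\kappa=\frac{2(1-2U)^+}{1+U}.
\]
The last inequality is clear for $U\ge1/2$. For $U<1/2$, average the two terms with weights $(1-2U)/(1+U)$ and $3U/(1+U)$.

Altogether $F(a_0)\le\int\mu+\kappa h'$. By \eqref{eq:mu} and Lemma~\ref{lem:whole}, $\EX F(a_0)\le5.452+(\kappa-0.8)U$. The last term is negative if $U\ge1/2$. Otherwise it equals
\[
10.8-4.8(1+U)-\frac6{1+U}\le10.8-2\sqrt{28.8}<0.067 .\qedhere
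\]
\end{proof}

Lemma~\ref{lem:layers} handles a player with $V=1$. We obtain the other values of $V$ by convexity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that
\begin{equation}\label{eq:goal}
\EX F(a)\le\gamma V+12(1-V).
\end{equation}
Suppose that $t,\eta\ge0$ and that $v,h'\le1-t-\Delta/2+\eta$. Using $\Delta+u\le1$, the functions $F_1,\dots,F_6$ at $t$ are at most $3+6t$, $2+8t+2\eta$, $3$, $5$, $5+2t$ and $6+2\eta$, respectively. Hence
\begin{equation}\label{eq:crude}
F(t)\le\max\{12t,6\}+2\eta .
\end{equation}

First let $V\ge1/2$. By \eqref{eq:low} and \eqref{eq:a0}, we may apply \eqref{eq:crude} with $t=a_0+1/2$ and $\eta=1/2$. This gives $\EX F(a_0+1/2)\le7+12\,\EX a_0^+\le8.5$. Since $F$ is convex and $a=a_0+1-V$, Lemma~\ref{lem:layers} gives
\[
\EX F(a)\le(2V-1)\gamma+17(1-V)=\gamma V+(17-\gamma)(1-V).
\]
As $\gamma\ge5$, this implies \eqref{eq:goal}.

Now let $V<1/2$. Then $a\ge0$, and \eqref{eq:crude} with $\eta=0$ gives $F(a)\le12a+12(V-\frac12-a_0)^+$. Since $a_0\ge-1/2$, we have $(V-\frac12-a_0)^+\le2V(-a_0)^+$. So $\EX F(a)\le12(1-V)+3V$ by \eqref{eq:a0}, and \eqref{eq:goal} holds again.

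Finally, $\EX L=V$ and $\EX a=1-V$. By \eqref{eq:overflow}, Lemma~\ref{lem:linear} and \eqref{eq:goal}, the expected payment of the player is
\[
V-\EX(L-1)^+\ge\Big(1-\frac\gamma{24}\Big)V\ge0.77004\,V .
\]
All steps take polynomial time. Solving the LP to relative accuracy $10^{-5}$ gives the ratio $0.77$.
\end{proof}

\section{A tight bound for separated instances}\label{sec:sep}

In this section we prove Theorem~\ref{thm:sep}, returning to the original scale of prices. Let $\lambda=3-2\sqrt2=(\sqrt2-1)^2$, so that $1-\lambda=2\sqrt2-2$. We first match the big items to players, and then let the unmatched players compete for the small items. The following lemma bounds the loss on one small item.

\begin{lemma}\label{lem:contention}
Take a random matching satisfying (R1), with the players as side $A$. For each player $i$ in some set, let $W_i\in[0,1]$, and let $D_i=W_i$ if $i$ is unmatched and $D_i=0$ otherwise. If $\sum_i\EX D_i\le1$, then $\EX(\sum_iD_i-1)^+\le\lambda\sum_iW_i$.
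\end{lemma}

\begin{proof}
Let $S=\sum_iW_i$ and $Y=\sum_iD_i$. We may assume $S>1$. Start with each player in its own group, and merge two groups whenever their total weight is at most $1$. We end with $k\ge2$ groups of weights $S_g\le1$, any two of which sum to more than $1$.

Let $Y_g\in[0,S_g]$ be the sum of $D_i$ over group $g$, and let $m_g=\EX Y_g$. Each $1-Y_g$ is a non-negative combination of $1$ and of indicators that players in group $g$ are matched. So (R1) gives $\EX[Y_gY_{g'}]\le m_gm_{g'}$ for $g\ne g'$, and $\EX\prod_g(1-Y_g)\le\prod_g(1-m_g)$.

\emph{Case $k=2$.} We have $(Y-1)^+\le(S-1)Y_1Y_2/(S_1S_2)$. Indeed, this holds at the four corners, the left side is convex, and the right side is linear in each variable. Let $\pi_g=m_g/S_g$, with $\pi_1\le\pi_2$, and let $t=\pi_2(S-1)\le S-1$. Then
\[
1\ge\pi_1S_1+\pi_2S_2=\pi_2S-(\pi_2-\pi_1)S_1\ge t+\pi_1 .
\]
Hence $\EX(Y-1)^+\le\pi_1t\le t(1-t)\le\lambda(1+t)\le\lambda S$. The third inequality is $(t-\sqrt2+1)^2\ge0$.

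\emph{Case $k\ge3$ and $S\le15/8$.} Each $S_g$ is less than $S-1$, so $\mathrm{Var}\,Y\le\sum_gS_g^2/4\le S(S-1)/4$. Since $\EX Y\le1$,
\[
\EX(Y-1)^+\le\tfrac12\sqrt{\mathrm{Var}\,Y}\le\tfrac S4\sqrt{7/15}<\lambda S .
\]

\emph{Case $k\ge3$ and $S>15/8$.} We have $(Y-1)^+\le Y-1+\prod_g(1-Y_g)$. With $m=\EX Y\le1$, this gives $\EX(Y-1)^+\le m-1+(1-m/k)^k\le(1-1/k)^k$. For $k\le4$ this is at most $81/256<15\lambda/8$. For $k\ge5$ we have $S>5/2$, and $1/e<5\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Remove from each configuration the items that have price zero for its player. Let $b_i$ be the total weight of the configurations of $i$ that contain a big item. Keeping one big item from each of them gives a fractional matching in which player $i$ has degree $b_i$. Round it by (R1). The matched players pay at least $(1-\epsilon)\sum_ib_iB_i$ in expectation.

For small $j$, define $x_{ij}=\sum_Cy_{iC}\,\xi^i_j(C)$, now summing only over configurations without big items. Let $W_{ij}=x_{ij}/(1-b_i)$, or $0$ if $b_i=1$. Then $W_{ij}\le1$ and $\sum_jp_{ij}W_{ij}\le B_i$. Put $P_i=b_iB_i+\sum_jp_{ij}x_{ij}$. We have
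\begin{equation}\label{eq:P}
P_i\ge\Val_i(y),\qquad\sum_jp_{ij}W_{ij}=b_i\sum_jp_{ij}W_{ij}+\sum_jp_{ij}x_{ij}\le P_i .
\end{equation}

Divide each small item $j$ among the unmatched players in order of non-increasing $p_{ij}$, giving player $i$ up to $W_{ij}$, until the item runs out. This fractional assignment respects all budgets. Let $D_{ij}=W_{ij}$ if $i$ is unmatched and $D_{ij}=0$ otherwise, so that $\EX D_{ij}=x_{ij}$. By Lemma~\ref{lem:contention}, the expected value collected from item $j$ is
\[
\int_0^\infty\EX\min\Big\{1,\sum_{i:p_{ij}>\tau}D_{ij}\Big\}\,d\tau\ \ge\ \sum_ip_{ij}(x_{ij}-\lambda W_{ij}).
\]

Round this assignment by (R2). No player receives total price above $(1+\epsilon)B_i$, so at least a $1-\epsilon$ fraction of the assigned price is paid. By \eqref{eq:P}, the expected revenue is at least
\[
(1-\epsilon)\sum_i\Big(P_i-\lambda\sum_jp_{ij}W_{ij}\Big)\ge(1-\epsilon)(1-\lambda)\Val(y).
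\]

For the upper bound, \cite{KMNPS} gives for all integers $0<p<q$ an instance with gap at most $(p^2+q^2)/(q^2+pq)$. Its budgets are $1$ and $p/q$. Each item either has price $1$ and only bidders of budget $1$, or has price $1/q$. The instance is therefore $\epsilon$-separated for $p\ge1/\epsilon$. Letting $p\to\infty$ and $p/q\to\sqrt2-1$ gives $2\sqrt2-2$.
\end{proof}

\section{Conclusion and future directions}

The integrality gap of the configuration LP for MBA lies between $0.77$ and $2\sqrt2-2$, and the lower bound is achieved in polynomial time. On separated instances the gap tends to the upper end of this range.

Whether $2\sqrt2-2$ is the true value in general remains open. Theorem~\ref{thm:sep} shows that a substantially worse instance would need prices of intermediate size, or items that are expensive for some players and cheap for others. The estimates in Lemma~\ref{lem:layers} are weakest near $f=3/8$, where the halving step itself perturbs the solution. A natural next step is to correlate the choices of the players without first passing to a half-integral solution.

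\end{document}
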